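# Periodic arrays of Néel walls as exact ground states of thin ferromagnetic films with prescribed winding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study in-plane magnetizations of a thin ferromagnetic film that wind a prescribed number of times over a period cell. Without crystalline anisotropy, we prove that on every flat torus, and in every nontrivial homotopy class, the two-dimensional nonlocal energy is minimized by an array of straight, equally spaced $180^\circ$ Néel walls. The minimizer is unique up to translation, and no parameter is assumed small or large. The conclusion persists under uniaxial anisotropy if the anisotropy is weak or the array is dense, uniformly in the size of the cell.

*Keywords*: Néel walls, thin films, one-dimensional symmetry, nonlocal variational problems

## 1. Introduction

In a thin soft ferromagnetic film the magnetization stays in the film plane, and any winding it has acquired can be removed only by the passage of vortices. The stray field concentrates this winding into *Néel walls*, which have a narrow core and long tails [1]. The tails may be confined by anisotropy, by the edges of the sample, or by neighbouring walls [2]. In this article we study the third mechanism.

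Most of the theory of Néel walls assumes that the magnetization depends on one variable. Under that assumption, the profile of a single wall is understood through the work of Melcher [3], Capella, Melcher and Otto [4], and Chermisi and Muratov [5]. Lund and Muratov [6] extended the theory to fourfold materials, and Ignat and Moser [7] studied walls of higher winding number. Periodic arrays were analysed by DeSimone, Kohn, Müller and Otto [8], who computed the repulsion between walls and used it to explain the period of the cross-tie wall. They took the walls to be straight, parallel and equally spaced.

It is not clear that such configurations minimize the two-dimensional energy. Once vortices are allowed, a straight wall can be beaten by a cross-tie wall [1], so a proof must use the topology of the constraint. DeSimone, Knüpfer and Otto [9] did this for a single wall confined to a strip. They showed that its energy is optimal to leading order as the exchange constant tends to zero. Ignat and Otto [10] and Côte, Ignat and Miot [11] showed that the wall becomes straight in that limit. These results are asymptotic.

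Exact symmetry was proved by Lund, Muratov and Slastikov [12] for edge walls in exchange-biased films, by averaging along the edge. Their argument does not preserve winding. The calibrations of Ignat and Monteil [13] apply to local energies with a divergence constraint. For arrays of Néel walls, we know of no proof of two-dimensional minimality at any fixed value of the parameters.

Here we settle this problem for isotropic films, for all parameter values, and we derive the equal spacing of the walls as well. The starting point is the method of [6], which builds on [4, 5]. One folds the profile about the centre of the wall, and then uses the convexity of the exchange density $u_x^2/(1-u^2)$ in the normal component $u$ of the magnetization.

We carry this out in two dimensions. The centres of the walls are replaced by closed curves to which the magnetization is normal, as in [9], and we fold along all of them at once. The role of $u$ is played by the component of the magnetization along the gradient of the distance to these curves. The convexity inequality survives in this setting, because the terms produced by curvature form a null Lagrangian.

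### 1.1. Reduced model for winding states

Let $\Lambda\subset\mathbb R^2$ be a lattice and $\mathbb T=\mathbb R^2/\Lambda$. Every $m\in H^1(\mathbb T;\mathbb S^1)$ can be written as $m=(\cos\theta,\sin\theta)$, where $\theta-\mathbf q\cdot x$ is periodic for a unique vector $\mathbf q$ with $\mathbf q\cdot\Lambda\subset2\pi\mathbb Z$. This vector labels the homotopy class. We assume $\mathbf q\ne0$, and rotate $x$ and $m$ together so that $\mathbf q=qe_1$ with $q>0$. The admissible class is
$$\mathcal A_q=\{\theta\in H^1_{\rm loc}(\mathbb R^2):\ \theta-qx_1\text{ is }\Lambda\text{-periodic}\}.$$

The energy is
$$\mathcal E(\theta)=\frac12\int_{\mathbb T}\left(|\nabla\theta|^2+Am_1^2+\sigma\,\mathcal K\sigma\right)dx,\qquad\sigma=\nabla\cdot m.\tag{1}$$
Here $A\ge0$ is the strength of a uniaxial anisotropy with easy axis $e_2$. The operator $\mathcal K$ is the Fourier multiplier with symbol $K(|k|)$, and we assume that
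$$K(k)=\int_0^\infty\frac{d\mu(\kappa)}{k^2+\kappa^2}\le\frac Ck\qquad(k>0)\tag{2}$$
for a nonzero positive measure $\mu$ on $(0,\infty)$.

The choice $d\mu=(\nu/\pi)\,d\kappa$ gives $K(k)=\nu/(2k)$. This is the ultrathin-film model used in [5, 6], with thin-film parameter $\nu>0$. Multiplying this measure by $4\sin^2(\kappa d/2)/(\kappa d)^2$ gives the exact magnetostatic energy of an in-plane magnetization that is uniform across a film of thickness $d$.

Put $T=\pi/(2q)$. Straight arrays of symmetric walls at spacing $2T$ are described by the class
$$\mathcal P=\{\vartheta\in H^1_{\rm loc}(\mathbb R):\ \vartheta(-t)=-\vartheta(t),\ \ \vartheta(2T-t)=\pi-\vartheta(t)\}.$$
For $\vartheta\in\mathcal P$, the function $\vartheta(x_1)$ belongs to $\mathcal A_q$. Its energy is $|\mathbb T|\,e(\vartheta)$, where
$$e(\vartheta)=\frac1{2T}\int_0^T\left(\vartheta'^2+Au^2+u'\,\mathcal Ku'\right)dt,\qquad u=\cos\vartheta.$$

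## 2. Main results

Our first result identifies the ground state of an isotropic film in every nontrivial homotopy class.

**Theorem 1 (Isotropic films: one-dimensional symmetry, periodicity and uniqueness).** *Let $A=0$ and $q>0$, and let $K$ satisfy (2). Then $e$ has exactly one minimizer $\vartheta$ in $\mathcal P$. It is smooth and satisfies $\vartheta'>0$. For every lattice with $qe_1\cdot\Lambda\subset2\pi\mathbb Z$, the minimizers of $\mathcal E$ over $\mathcal A_q$ are precisely the functions*
$$\theta(x)=\vartheta(x_1-t_0),\qquad t_0\in\mathbb R.$$

The cell may contain any number of walls and may be arbitrarily long in the direction of the walls. The minimal energy per unit area is the same for all such cells. The proof also bounds the excess energy of a smooth competitor from below by the excess length of its walls; see (14).

The second result allows anisotropy.

**Theorem 2 (Uniaxial films: one-dimensional symmetry, periodicity and uniqueness).** *Let $K(k)=\nu/(2k)$ and $A>0$. The conclusions of theorem 1 hold whenever $e$ has a minimizer in $\mathcal P$ with $\vartheta'\ge\sqrt A$. This is the case if $q\ge\nu+2\sqrt A$. For arbitrary $\nu,q>0$, it is also the case if $A\le A_0(\nu,q)$, where $A_0(\nu,q)>0$.*

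Since neither theorem restricts the size of the cell, both have a consequence for infinite films.

**Corollary 1 (Minimality in the plane).** *Under the hypotheses of either theorem, no smooth compactly supported perturbation of $\vartheta(x_1)$ in $\mathbb R^2$, of any amplitude, lowers the energy.*

We prove these results in §3. In §4 we describe what the method leaves open.

## 3. Proofs of main results

### 3.1. Isotropic films: Proof of theorem 1

We begin with three lemmas. Throughout this subsection we allow $A\ge0$, so that the argument can be reused for theorem 2. We write $(v_1,v_2)^\perp=(-v_2,v_1)$.

The first lemma follows the scheme of [5, 6].

**Lemma 1 (Folding and rearrangement).** *The energy $e$ has a nondecreasing minimizer in $\mathcal P$. Every nondecreasing minimizer $\vartheta$ is smooth, and $p=\vartheta'$ satisfies*
$$p>0,\qquad p'=-(h+Au)\sin\vartheta,\qquad\text{where }h=-\mathcal Ku''.\tag{3}$$

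*Proof.* Let $\vartheta\in\mathcal P$ and $I=(-T,T)$. The function $u$ is even about $0$ and odd about $\pm T$. Expanding it in Dirichlet eigenfunctions of $I$ gives
$$\int_Iu'\mathcal Ku'=\int_0^\infty\Big(\int_Iu^2-\kappa^2\sup_{v\in H_0^1(I)}\int_I(2uv-v'^2-\kappa^2v^2)\Big)d\mu(\kappa).$$

Fold $\vartheta$ by setting $\rho=\operatorname{dist}(\vartheta,\frac\pi2+\pi\mathbb Z)\in H^1_0(I)$, and let $\rho^*$ be the symmetric decreasing rearrangement of $\rho$. The function $\frac\pi2-\rho^*$ on $[0,T]$ extends to a nondecreasing element of $\mathcal P$, whose cosine on $I$ is $|u|^*$. By the Hardy–Littlewood and Pólya–Szegő inequalities [14], this replacement does not decrease the supremum above and does not increase $\int_I\vartheta'^2$. It preserves $\int_Iu^2$. The direct method therefore gives a nondecreasing minimizer.

Admissible variations are odd and $2T$-periodic, and so are both sides of the equation in (3). Hence that equation holds on $\mathbb R$. Smoothness follows by bootstrapping, since $k^2K(k)\le Ck$.

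If $p(0)=0$, then uniqueness for the ordinary differential equation (3), with $h+Au$ regarded as a given coefficient, yields $\vartheta\equiv0$. Thus $p(0)>0$, and $0<\vartheta<\pi$ on $(0,2T)$.

For $\kappa>0$, let $\phi_\kappa$ be the $4T$-periodic solution of
$$-\phi_\kappa''+\kappa^2\phi_\kappa=-u',\qquad\text{so that}\quad h=\int_0^\infty\phi_\kappa'\,d\mu.\tag{4}$$
The function $\phi_\kappa$ and each of its derivatives are $O((1+\kappa^2)^{-1})$, which justifies all differentiations under $\int d\mu$. Moreover, $\phi_\kappa$ is odd about $0$ and even about $T$. Since $-u'\ge0$ on $(0,2T)$, the maximum principle gives $\phi_\kappa>0$ there.

Suppose that $p(t_0)=0$ for some $t_0\in(0,2T)$. Then $p''(t_0)\ge0$ and $u'(t_0)=0$. But differentiating (3) gives
$$p''(t_0)=-h'(t_0)\sin\vartheta(t_0)=-\sin\vartheta(t_0)\int_0^\infty\kappa^2\phi_\kappa(t_0)\,d\mu<0,$$
a contradiction. ∎

From now on we fix such a minimizer $\vartheta$. We have $u(T)=0$ and $\phi_\kappa(0)=\phi_\kappa'(T)=0$. By (3) and (4), the quantity
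$$\Pi=\frac12p^2-\frac A2u^2+\frac12\int_0^\infty(\kappa^2\phi_\kappa^2-\phi_\kappa'^2)\,d\mu\tag{5}$$
has zero derivative, so it is a constant.

Next we locate the walls of an arbitrary configuration. Since $qe_1\cdot\Lambda\subset2\pi\mathbb Z$, the lattice has a basis $\ell e_2$, $\lambda$ with $\ell>0$ and $\lambda_1=4NT$, for some integer $N\ge1$. Every $\theta\in\mathcal A_q$ is a function on the cylinder $Z=\mathbb R^2/\ell e_2\mathbb Z$, and $\theta(x+\lambda)=\theta(x)+2\pi N$.

The following lemma is a form of Kneser's description of line fields on the torus [15]. We include a proof.

**Lemma 2 (Wall centres).** *Let $\theta\in\mathcal A_q$ be smooth. There are disjoint smooth simple closed curves $\gamma_j\subset Z$, $j\in\mathbb Z$, each going once around $Z$ and ordered from left to right, such that*
$$\gamma_{j+2N}=\gamma_j+\lambda,\qquad m=(-1)^jn_j\ \text{ on }\gamma_j.$$
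*Here $n_j$ is the unit normal pointing into the part of $Z$ to the right of $\gamma_j$. At the leftmost points of $\gamma_j$ one has $\theta=j\pi$.*

*Proof.* Consider the flow of $m^\perp$. This field has no zeros, so it has no closed orbit in $\mathbb R^2$. Its closed orbits in $Z$, which we call cycles, therefore go once around $Z$. Along any arc of an orbit, the turning of the tangent equals the increment of $\theta$.

We use the following consequence of Hopf's theorem of turning tangents. Suppose that a simple piecewise smooth plane curve without cusps comes from $x_1=-\infty$ and goes to $x_1=+\infty$ along horizontal half-lines. Then its total turning, corners included, is zero.

*Orbits are bounded in $Z$.* Suppose that an orbit arc in $\mathbb R^2$ crosses a vertical strip, with its interior inside the strip. Attach horizontal half-lines to its ends. Each of the two corners is at most $\pi/2$ in size, so the values of $\theta$ at the ends differ by at most $\pi$. Since $\theta-qx_1$ is bounded, the width of the strip is bounded by a constant.

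By the Poincaré–Bendixson theorem, every orbit in $Z$ is now either a cycle or spirals from one cycle to a different one. In the second case the open annulus between the two limit cycles contains no cycle. Hence the union $F$ of all cycles is closed, and every component of $Z\setminus F$ is such an annulus.

*Each cycle has an integer label.* On a cycle, $m$ equals the right-pointing normal times a fixed sign. This normal is $e_1$ at the leftmost and the rightmost points. Join a leftmost point to a rightmost point along the cycle, and attach half-lines. The two corners cancel, so $\theta$ has the same value at both points. This value is $j\pi$ for an integer $j$, which we call the label, and the sign is $(-1)^j$.

The label is locally constant on $F$. Indeed, a cycle meets a short transversal at most once. A cycle passing near a given cycle therefore closes after one turn and stays uniformly near it.

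*Labels differ by at most one across an annulus of $Z\setminus F$.* Let $\gamma$ and $\gamma'$ be its left and right boundaries, with labels $j$ and $j'$. Take a short horizontal segment leaving a rightmost point of $\gamma$, and another arriving at a leftmost point of $\gamma'$. A spiralling orbit meets both. Choose an arc of it that joins them and meets them only at its ends.

Form the path consisting of a half-line, an arc of $\gamma$ from a leftmost point, the first segment, the chosen arc, the second segment, an arc of $\gamma'$ to a rightmost point, and a half-line. Its lift to $\mathbb R^2$ is simple. The arcs of $\gamma$ and $\gamma'$, with their corners, contribute no turning. As the segments shrink, the increment of $\theta$ along the middle arc tends to $(j'-j)\pi$, and its two corners tend to $\pi/2$ in size. Hence $|j'-j|\le1$.

*Choice of the curves.* Along the line $\{x_2=0\}$, the label of points of $F$ is locally constant and changes by at most one across each gap. It tends to $\pm\infty$ as $x_1\to\pm\infty$. There is therefore a first point of $F$ on this line with label at least $j$, and its label is exactly $j$. Let $\gamma_j$ be the cycle through this point. It is the leftmost cycle with label at least $j$, and this characterization gives both the ordering and the periodicity. ∎

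The third lemma is a version of the classical inequality for parallel curves [16, 17].

**Lemma 3 (Parallel curves).** *Let $\gamma$ be a smooth closed curve of length $L$ going once around $Z$, and let $d_\gamma$ be the distance to $\gamma$. Then, for every Borel function $f\ge0$,*
$$\int_Zf(d_\gamma)\,dx\le2L\int_0^\infty f(t)\,dt.$$

*Proof.* By the coarea formula, it suffices to show that $\operatorname{Per}\{d_\gamma<t\}\le2L$ for $t>0$.

First take a plane arc of length $L'$. Place discs $B_0,\dots,B_n$ of radius $t$ along it, with consecutive centres at distances $\delta_i<t$, and let $U_i=B_0\cup\dots\cup B_i$. Then
$$\operatorname{Per}U_i\le\operatorname{Per}U_{i-1}+\operatorname{Per}B_i-\operatorname{Per}(U_{i-1}\cap B_i).$$
The last set is bounded and contains the convex lens $B_{i-1}\cap B_i$. Its perimeter is therefore at least that of the lens, which is $2\pi t-4t\arcsin(\delta_i/2t)$.

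Sum over $i$, refine the partition, and use lower semicontinuity of the perimeter. It follows that the $t$-neighbourhood of the arc has perimeter at most $2L'+2\pi t$.

Now apply this to $M$ periods of the lift of $\gamma$. Their neighbourhood agrees with that of the whole lift over $M-C$ periods, with $C$ independent of $M$. Divide by $M$ and let $M\to\infty$. ∎

To accommodate anisotropy, we divide the exchange energy into two parts. Call $(\omega,Y)$ a *splitting* if the following two conditions hold. First, $\omega\in C^1([0,T])$ satisfies
$$0<\omega\le1\ \text{ on }[0,T),\qquad(\omega p)'=-h\sin\vartheta.\tag{6}$$
Second, $Y$ is continuous and $\pi$-periodic, and for all $t\in[0,T]$, $\alpha\in\mathbb R$ and $\xi\in\mathbb R^2$,
$$\frac{1-\omega(t)}2|\xi|^2+\frac A2\cos^2\alpha\ \ge\ Y(\alpha)\,\xi_1+\frac A2u(t)^2-\frac{1-\omega(t)}2p(t)^2,\tag{7}$$
with equality when $\cos^2\alpha=u(t)^2$ and $\xi=p(t)e_1$.

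If $A=0$, then $\omega\equiv1$, $Y\equiv0$ is a splitting, by (3). We now prove the conclusions of theorem 1 for any $A\ge0$ for which a splitting exists.

*Step 1: Existence, regularity and folding.* The direct method gives a minimizer of $\mathcal E$ over $\mathcal A_q$. Every minimizer solves
$$\Delta\theta=m^\perp\cdot\left(Am_1e_1-\nabla\mathcal K\,\nabla\cdot m\right).$$
By (2), the operator $\nabla\mathcal K\,\nabla\cdot$ has order at most one. Hence $\theta\in H^2_{\rm loc}$, and by iteration $\theta$ is smooth.

It thus suffices to consider an arbitrary smooth $\theta\in\mathcal A_q$. Let $\gamma_j$ be its curves from lemma 2, let $L_j$ be their lengths, and set
$$P=2\sum_{j=1}^{2N}L_j,\qquad\tau=\min\Big\{\operatorname{dist}\Big(\cdot,\bigcup_j\gamma_j\Big),\,T\Big\}.$$
Let $s=(-1)^j$ between $\gamma_j$ and $\gamma_{j+1}$, and define the folded magnetization $\tilde m=sm$. The functions $\tau$, $s$ and $\tilde m$ are defined on $\mathbb T$.

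On both sides of each curve, $\tilde m$ and $\nabla\tau$ have the same trace. Almost everywhere, $|\nabla\tau|=1$ on $\{\tau<T\}$ and $\nabla\tau=0$ on $\{\tau=T\}$. In integrals over $\mathbb T$, all functions of $t$ are evaluated at $\tau(x)$.

*Step 2: The stray field.* We use Brown's dual principle [18]. For Lipschitz $\varphi$ on $\mathbb T$,
$$\frac12\int_{\mathbb T}\sigma(-\Delta+\kappa^2)^{-1}\sigma\ge\int_{\mathbb T}\Big(m\cdot\nabla\varphi-\frac12|\nabla\varphi|^2-\frac{\kappa^2}2\varphi^2\Big),$$
with equality when $(-\Delta+\kappa^2)\varphi=-\sigma$.

Take $\varphi=s\,\phi_\kappa(\tau)$. This function is Lipschitz because $\phi_\kappa(0)=0$, and $|\nabla\varphi|^2=\phi_\kappa'(\tau)^2$ because $\phi_\kappa'(T)=0$. Integrating with respect to $\mu$ gives
$$\frac12\int_{\mathbb T}\sigma\mathcal K\sigma\ge\int_{\mathbb T}\Big(h\,\tilde m\cdot\nabla\tau-\frac12\int_0^\infty(\phi_\kappa'^2+\kappa^2\phi_\kappa^2)\,d\mu\Big).\tag{8}$$

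*Step 3: The exchange energy.* On $(0,T]$, put $a=p/\sin\vartheta$ and $b=\omega a$. By (6),
$$b'=-h-abu.\tag{9}$$
The supporting plane at $(u,u')$ of the convex function used in [6] is expressed by
$$\frac{z^2}{2(1-U^2)}\ge-az-\frac{a^2}2(1+u^2-2uU),\qquad|U|<1.$$
We derive a counterpart in which $z=\nabla\cdot\tilde m$ and $U=\tilde m\cdot\nabla\tau$.

Away from the curves, define
$$V=-a\,(\tilde m-u\nabla\tau)^\perp.$$
Since $u(T)=0$, we have $|V|^2=a^2(1+u^2-2u\,\tilde m\cdot\nabla\tau)$ almost everywhere. Also $\nabla\cdot\tilde m=\tilde m^\perp\cdot\nabla\theta$. Expanding the square, and using $ab(1-u^2)=\omega p^2$, we obtain
$$\frac\omega2|\nabla\theta|^2=\frac\omega2|\nabla\theta-V|^2-b\,\nabla\cdot\tilde m+bu\,\nabla^\perp\tau\cdot\nabla\theta+abu\,\tilde m\cdot\nabla\tau-\frac\omega2p^2-abu^2.\tag{10}$$

We integrate (10) over $\{\tau>\delta\}$ for small $\delta>0$. The third term on the right integrates to zero. Indeed, its extension by zero equals $\nabla^\perp\chi\cdot\nabla\theta$, where $\chi=\int_\delta^{\max\{\tau,\delta\}}bu\,dt$ is Lipschitz on $\mathbb T$, and $\nabla\theta$ is periodic and curl-free.

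For the second term, the divergence theorem gives
$$-\int_{\{\tau>\delta\}}b\,\nabla\cdot\tilde m=\int_{\{\tau>\delta\}}b'\,\tilde m\cdot\nabla\tau+b(\delta)\int_{\{\tau=\delta\}}\tilde m\cdot\nabla\tau\,d\mathcal H^1.$$
The two curves parallel to $\gamma_j$ at distance $\delta$ have total length exactly $2L_j$. On them the unit vectors $\tilde m$ and $\nabla\tau$ differ by $O(\delta)$, so their scalar product is $1-O(\delta^2)$. Since $b(\delta)=O(1/\delta)$, the boundary term equals $b(\delta)P+O(\delta)$.

Using (9), we arrive at
$$\int_{\{\tau>\delta\}}\Big(\frac\omega2|\nabla\theta|^2+h\,\tilde m\cdot\nabla\tau\Big)=R_\delta+b(\delta)P-\int_{\{\tau>\delta\}}\Big(\frac\omega2p^2+abu^2\Big)+O(\delta),\tag{11}$$
where $R_\delta=\frac12\int_{\{\tau>\delta\}}\omega|\nabla\theta-V|^2$.

*Step 4: The lower bound.* Integrate (7) over $\mathbb T$, with $t=\tau$, $\alpha=\theta$ and $\xi=\nabla\theta$. The resulting term $J=\int_{\mathbb T}Y(\theta)\,\partial_1\theta$ equals $q|\mathbb T|$ times the mean of $Y$, so it does not depend on $\theta$.

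Add this inequality to (8) and (11). Restricting bounded integrands to $\{\tau>\delta\}$ costs only $O(\delta)$. By the first integral (5), the result is
$$\mathcal E(\theta)\ge J-\Pi|\mathbb T|+R_\delta+b(\delta)P-\int_{\{\tau>\delta\}}g(\tau)\,dx+O(\delta),\tag{12}$$
where
$$g=abu^2+\int_0^\infty\phi_\kappa'^2\,d\mu.$$
Note that $g>0$ on $(0,T)$ and $g(T)=0$.

Where $\tau<T$, it equals the distance to one of the curves $\gamma_j$. Applying lemma 3 to $\gamma_1,\dots,\gamma_{2N}$ and summing, we find
$$D:=P\int_\delta^Tg\,dt-\int_{\{\tau>\delta\}}g(\tau)\,dx\ge0.$$
This quantity does not depend on $\delta$ when $\delta$ is small, because $\{\tau=t\}$ has length $P$ for small $t$.

It remains to compute the coefficient of $P$. By (9), $(bu)'=-hu-abu^2-\omega p^2$. Also $u(T)=0$ and $b(\delta)(1-u(\delta))=O(\delta)$. Finally, (4) gives $\int_0^T\phi_\kappa'u=\int_0^T(\phi_\kappa'^2+\kappa^2\phi_\kappa^2)$. Together these yield
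$$c:=\lim_{\delta\to0}\Big(b(\delta)-\int_\delta^Tg\Big)=\int_0^T\Big(\omega p^2+\int_0^\infty\kappa^2\phi_\kappa^2\,d\mu\Big)dt>0.$$
Letting $\delta\to0$ in (12), and writing $R=\lim_{\delta\to0}R_\delta$, we obtain
$$\mathcal E(\theta)\ge J-\Pi|\mathbb T|+cP+R+D.\tag{13}$$

For $\theta=\vartheta(x_1)$, the curves are the lines $x_1=2Tj$. In this case $s\phi_\kappa(\tau)=\phi_\kappa(x_1)$ and $V=\nabla\theta=p(\tau)e_1$. Thus (7) and (8) are equalities, $R=D=0$, and $P=4N\ell$. Hence (13) is an equality too. Subtracting, we conclude that every smooth $\theta\in\mathcal A_q$ satisfies
$$\mathcal E(\theta)-|\mathbb T|\,e(\vartheta)\ \ge\ 2c\sum_{j=1}^{2N}(L_j-\ell)+R+D.\tag{14}$$
Since $L_j\ge\ell$, the right-hand side is nonnegative. By step 1, $\vartheta(x_1)$ is a minimizer.

*Step 5: Uniqueness (up to translations).* Let $\theta$ be any minimizer. By (14), $L_j=\ell$ for all $j$, so each $\gamma_j$ is a vertical line $x_1=t_j$. Let $w_j=t_{j+1}-t_j$. Then
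$$0=D=2\ell\sum_{j=1}^{2N}\int_{\min\{w_j/2,\,T\}}^Tg\,dt,$$
so $w_j\ge2T$ for every $j$. These $2N$ gaps add up to $4NT$. Therefore $t_j=t_0+2Tj$.

Since $R=0$, we have $\nabla\theta=V$ wherever $0<\tau<T$. The second component of this equation reads
$$\partial_2\theta=-s\,a(\tau)\big(\cos\theta-u(x_1-t_0)\big).$$
For fixed $x_1$, this is an autonomous scalar equation in $x_2$, and its periodic solutions are constant. As $a>0$, it follows by continuity that $\theta$ depends only on $x_1$ and that $\cos\theta=\cos\vartheta(x_1-t_0)$.

In particular, $\sin\theta\ne0$ between consecutive lines. Since $\theta=j\pi$ on $\gamma_j$, we conclude that $\theta=\vartheta(x_1-t_0)$.

Finally, any minimizer of $e$ in $\mathcal P$ gives a minimizer of $\mathcal E$, so it is a translate of $\vartheta$. It vanishes at the origin, and hence equals $\vartheta$. This proves theorem 1. ∎

### 3.2. Uniaxial films: Proof of theorem 2

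Let $\vartheta$ be a minimizer of $e$ with $p\ge\sqrt A$. By §3.1, it suffices to construct a splitting. Here $h=\frac\nu2\mathcal Lu$, where $\mathcal L=(-d^2/dt^2)^{1/2}$.

*Step 1: Sign and monotonicity of the stray field.* We use the following maximum principle. Let $v\not\equiv0$ be smooth and odd about both endpoints of an interval. If $\frac2\nu\mathcal Lv+v\sin^2\vartheta\ge0$ in the interval, then $v>0$ in its interior.

To see this, note that the bounded harmonic extension of $v$ vanishes on the sides of the half-strip above the interval and decays at infinity. If the claim failed, the extension would attain a nonpositive minimum over the half-strip at an interior point of the base. Hopf's lemma gives $\mathcal Lv<0$ at that point, a contradiction.

Now $\frac2\nu\mathcal Lh=-u''=(p\sin\vartheta)'$. By (3),
$$\frac2\nu\mathcal Lh+h\sin^2\vartheta=f,\qquad f:=(p^2-A\sin^2\vartheta)\,u.\tag{15}$$
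Since $f\ge0$ on $[-T,T]$, we obtain $h>0$ on $(-T,T)$. By (3), $p$ is then decreasing on $[0,T]$, and so $f$ is nonincreasing there.

Differentiating (15), we find that $v=-h'$ satisfies
$$\frac2\nu\mathcal Lv+v\sin^2\vartheta=-f'+h\,(\sin^2\vartheta)'\ge0$$
on $[0,T]$, and by symmetry on $[0,2T]$. Since $v$ is odd about $0$ and $2T$, the maximum principle shows that $h$ is decreasing on $[0,T]$.

*Step 2: The splitting.* On $[0,T]$, define
$$Q(t)=\int_t^Th\sin\vartheta,\qquad y(t)=p(T)+A\int_t^Tu\sin\vartheta.$$
Then $p=Q+y$, and $\omega=Q/p$ satisfies (6).

Put $r=1-\omega=y/p>0$. We claim that $r$ is nondecreasing. We have $p^2r'=(hy-AuQ)\sin\vartheta$. By step 1,
$$Q(t)\le\frac{h(t)}{p(T)}\int_t^Tp\sin\vartheta=\frac{h(t)u(t)}{p(T)}.$$
Since $A\le p(T)^2$, this gives $AuQ\le h\,p(T)\le hy$, which proves the claim.

Let $Y$ be the even $\pi$-periodic function with $Y(\vartheta(t))=y(t)$ on $[0,T]$. By symmetry, it is enough to verify (7) for $\alpha=\vartheta(z)$ with $z\in[0,T]$. Completing the square in $\xi$, as in the Modica–Mortola argument, we get
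$$\frac{r(t)}2|\xi|^2+\frac A2\cos^2\alpha-Y(\alpha)\xi_1\ \ge\ G(z):=\frac A2u(z)^2-\frac{y(z)^2}{2r(t)}.$$
Moreover,
$$G'(z)=A\,u(z)\,p(z)\sin\vartheta(z)\Big(\frac{r(z)}{r(t)}-1\Big).$$
Since $r$ is nondecreasing, $G$ is smallest at $z=t$, where it equals $\frac A2u(t)^2-\frac12r(t)p(t)^2$. This proves (7), including its equality case.

*Step 3: The two sufficient conditions.* Let $\vartheta$ be a nondecreasing minimizer, and write $\langle\cdot\rangle$ for the mean over $[0,T]$.

Suppose first that $q\ge\nu+2\sqrt A$. Comparison with the profile $qt$ gives
$$\langle p^2\rangle\le q^2+\frac A2+\frac{\nu q}4\le\frac54q^2.$$
Also $\langle h^2\rangle=\frac{\nu^2}4\langle u'^2\rangle\le\frac{\nu^2}4\langle p^2\rangle$. Hence, by (3),
$$\int_0^T|p'|\le T\langle h^2\rangle^{1/2}+\frac{AT}2\le\frac{\pi\sqrt5}8\nu+\frac\pi8\sqrt A\le\nu+\sqrt A.$$
Since $\langle p\rangle=q$, it follows that $p\ge\sqrt A$.

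Now fix $\nu$ and $q$, and let $A_n\to0$. By (3), the corresponding nondecreasing minimizers $\vartheta_n$ are bounded in $H^2(0,T)$. A subsequence converges in $C^1([0,T])$ to a nondecreasing minimizer for $A=0$, whose derivative is positive by lemma 1. Along this subsequence, $\vartheta_n'\ge\sqrt{A_n}$ for large $n$. As the sequence was arbitrary, a threshold $A_0(\nu,q)>0$ exists. This proves theorem 2. ∎

### 3.3. Infinite films: Proof of corollary 1

Let $\theta=\vartheta(x_1)+\psi$ with $\psi\in C_c^\infty(\mathbb R^2)$, and let $w$ be the resulting change in $m$. Expanding the quadratic stray-field term, the change in energy is
$$\int_{\mathbb R^2}\Big(\frac{|\nabla\theta|^2-p^2}2+\frac A2(m_1^2-u^2)+h\,w_1\Big)dx+\frac1{8\pi^2}\int_{\mathbb R^2}K(|k|)\,|k\cdot\hat w(k)|^2\,dk,$$
where $p$, $u$ and $h$ are evaluated at $x_1$.

For large integers $M$, extend $\psi$ periodically with $\Lambda=4TM\,\mathbb Z^2$. The change in $\mathcal E$ is the same expression with the last integral replaced by a Riemann sum. It is nonnegative by the theorems. The integrand is continuous and rapidly decreasing, so the sums converge to the integral as $M\to\infty$. ∎

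## 4. Conclusions and further work

In an isotropic film with prescribed winding, the ground state is always a straight, equally spaced array of Néel walls. This justifies the one-dimensional periodic ansatz of [8] among all vortex-free in-plane configurations, for every strength of the stray field and every film thickness.

With anisotropy our result is partial. The splitting in §3.2 requires $h$ to keep its sign between the centre of a wall and the centre of a domain. This fails in the tails of an isolated wall, so we do not treat isolated or widely spaced walls in uniaxial films. Nor do we treat a single wall confined to a strip, where the equivalent of the reflection symmetry about $T$ is absent.

The fourfold anisotropy of [6] also needs a new argument, because our proof of (7) uses the monotonicity of the anisotropy energy across each half of a wall. Finally, it would be interesting to determine for which parameters the array remains optimal once vortices are admitted.
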